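# A short proof of Habegger's height inequality for fibered powers of elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habegger proved that on a subvariety of a fibered power of a non-isotrivial elliptic surface, outside its torsion subvarieties, the height of the base point is bounded linearly by the Néron–Tate height. We prove this using the formulas for the Tate curve, the triangle inequality and the Fourier series of the second Bernoulli polynomial. We also prove his theorems on special points, the case of complex multiplication without any use of heights.

## 1. Introduction

Let $S$ be a smooth irreducible quasi-projective curve over $\overline{\mathbb Q}\subset\mathbb C$. Let $h_{\mathcal L}$ be a Weil height attached to a line bundle $\mathcal L$ on its smooth completion $\overline S$. Let $\mathcal E\to S$ be an elliptic scheme and $\pi:\mathcal A\to S$ its $g$-th fibered power. We call $\mathcal A$ *isotrivial* if $\mathcal E$ becomes constant after a finite étale base change.

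On an elliptic curve, $\hat h$ denotes the Néron–Tate height for the divisor $(0)$. For $P=(P_1,\dots,P_g)$ and $a\in\mathbb Z^g$ put
$$\hat h(P)=\sum_i\hat h(P_i),\qquad a\cdot P=\sum_i a_iP_i .$$

A *flat subgroup scheme* of $\mathcal A$ is a reduced closed subgroup scheme all of whose irreducible components dominate $S$. We call such components *torsion subvarieties*. For $X\subset\mathcal A$, let $X^\star$ be the complement in $X$ of the union of the torsion subvarieties contained in $X$.

**Theorem 1** (Habegger [Ha, Theorem 1.3]). *Let $X\subset\mathcal A$ be an irreducible closed subvariety over $\mathbb C$.*

*(i) The set $X^\star$ is Zariski open in $X$. It is empty if and only if $X$ is a torsion subvariety.*

*(ii) If $X$ is defined over $\overline{\mathbb Q}$ and $\mathcal A$ is not isotrivial, there is $c>0$ such that*
$$h_{\mathcal L}(\pi(P))\le c\max\{1,\hat h(P)\}\qquad\text{for all }P\in X^\star(\overline{\mathbb Q}).$$

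**Theorem 2** (Habegger [Ha, Theorems 1.1 and 1.2]). *Assume that $\mathcal A$ is not isotrivial. Let $\Sigma$ be the set of $s\in S(\mathbb C)$ such that $\mathcal E_s$ has complex multiplication (CM), or the set of $s$ such that $\mathcal E_s$ is isogenous to a fixed elliptic curve $E_0/\overline{\mathbb Q}$. Call the torsion points of the fibers over $\Sigma$ special.*

*The special points are Zariski dense in an irreducible closed subvariety $X\subset\mathcal A$ over $\mathbb C$ if and only if $X$ is a torsion subvariety or an irreducible component of an algebraic subgroup of $\mathcal A_s$ with $s\in\Sigma$.*

### Previous work

For curves $X$, Theorem 1(ii) follows from Silverman's limit theorem [Si1]. Habegger's proof in general uses period maps, monodromy and the Manin–Mumford theorem to count torsion points. It then turns the count into a height inequality by intersection theory and Siu's bigness criterion.

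Gao and Habegger [GH] extended the theorem to all abelian schemes over curves, using o-minimality. Dimitrov, Gao and Habegger [DGH] proved a height inequality for non-degenerate subvarieties over any base, and Yuan and Zhang [YZ] derived it from their theory of adelic line bundles. To recover Theorem 1 from these last two results one must also prove non-degeneracy, as in [GH] or [Ga2]. Lin, Lu and Yap [LLY] recently obtained uniform height gaps without non-degeneracy, through Arakelov geometry over adelic curves. David and Philippon [DP] gave explicit lower bounds for heights of subvarieties of powers of an elliptic curve.

For other approaches to Theorem 2, see [Ga1] and [BJST], which use o-minimal point counting, and Dill [Di], who uses Galois homotheties in the isogeny case.

### What is new

We deduce the height inequality from an explicit statement about a single elliptic curve. For an elliptic curve $E$ with invariant $j\ne0,1728$, use the standard quantities of any Weierstrass equation to define
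$$\xi(P)=-\frac1{12}\Big(1+\frac{c_4}{c_6}\big(12x(P)+b_2\big)\Big)\qquad(P\ne0).$$
The quantities $12x+b_2$, $c_4$, $c_6$ have weights $2,4,6$. Hence $\xi(P)$ depends only on the isomorphism class of $(E,P)$.

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend a standard absolute value of $\mathbb Q$, and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Thus $h(j)=\sum_vn_v\log^+|j|_v$. For a non-zero polynomial $f$ over $K$ put
$$\gamma_v(f)=\max_{c,c'}\log|c/c'|_v,\qquad \gamma(f)=\sum_vn_v\gamma_v(f),$$
where $c,c'$ run over the non-zero coefficients of $f$. The number $\gamma(f)$ does not depend on $K$.

**Theorem 3.** *There is an absolute constant $\kappa$ with the following property. Let $f\in\overline{\mathbb Q}[Y_0,\dots,Y_g]$ be non-zero, of degree at most $d$ in each variable, where $d\ge2$. Put $N=2(2d+1)^g$. Let $E/\overline{\mathbb Q}$ be an elliptic curve with $j\neq0,1728$, and let $P_1,\dots,P_g\in E(\overline{\mathbb Q})\setminus\{0\}$ satisfy*
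$$f\big(j,\xi(P_1),\dots,\xi(P_g)\big)=0.\tag{1}$$
*Then either $b\cdot P=0$ for some $b\in\mathbb Z^g$ with $0<\max|b_i|<dN$, or*
$$h(j)\le 2d^2N^3\,\hat h(P)+17N\big(\gamma(f)+2(g+1)d\kappa\big).$$

The idea is as follows. At every place, the two largest terms of (1) have about the same size. Where $|j|_v$ is large, this forces one of finitely many combinations $a\cdot P$ to lie close to the identity component of the degenerate fiber. The first few multiples of that combination then have large local height. With Fejér weights, the other combinations cannot cancel this gain.

This argument replaces both halves of the proofs in [Ha, GH, DGH, YZ]: non-degeneracy and the positivity of line bundles. It does not give their extensions to other abelian schemes.

For non-isotrivial $\mathcal A$, our proof of both parts of Theorem 1 uses only textbook facts. The isotrivial case of Theorem 1(i), and the case of Theorem 2 where $X$ lies in one fiber, are themselves instances of the Manin–Mumford theorem. In those two cases only, we quote it, as Habegger does.

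> **Raynaud's theorem** [Ra]. Over an algebraically closed field of characteristic $0$, an irreducible closed subvariety of an abelian variety with a dense set of torsion points is a translate of an abelian subvariety by a torsion point.

The ingredients have precedents. Fourier averaging of local heights is due to Hindry and Silverman [HS1, HS2]. Comparing the two largest terms is the starting point of tropical geometry, which Gubler [Gu] combined with equidistribution to study small points. DeMarco, Krieger and Ye [DKY] sum estimates near the cusps over all places. To my knowledge, Theorem 3 and the proof given here are new.

## 2. Local estimates

For $t\in\mathbb R/\mathbb Z$, let $\|t\|$ be the distance to the nearest integer. The periodic second Bernoulli polynomial is
$$B_2(t)=\|t\|^2-\|t\|+\frac16=\sum_{m\neq0}\frac{e^{2\pi imt}}{2\pi^2m^2}.\tag{2}$$

Let $E$ be an elliptic curve over a number field $K$, with $j\ne0,1728$. We use two standard facts from [Si3, Chapters V and VI].

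**Local heights.** There are functions $\lambda_v:E(\overline{K_v})\setminus\{0\}\to\mathbb R$, invariant under isomorphisms, such that $\hat h(P)=\sum_vn_v\lambda_v(P)$ for $P\in E(K)\setminus\{0\}$. If $v$ is finite and $|j|_v\le1$, then $E$ has potentially good reduction and $\lambda_v\ge0$. See [Si3, Theorems VI.1.1, VI.2.1, VI.4.1].

**The Tate curve.** Suppose that $v$ is infinite or that $|j|_v>1$. Over $\overline{K_v}$, the curve $E$ is isomorphic to a Tate curve with group of points $\overline{K_v}^{\times}/q^{\mathbb Z}$, where $0<|q|_v<1$. For infinite $v$ we take $q=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain, so that $|q|_v\le e^{-\pi\sqrt3}$. The Tate curve has $b_2=1$ and
$$qj\in1+q\mathbb Z[[q]],\qquad c_4\in1+240q\mathbb Z[[q]],\qquad -c_6\in1+504q\mathbb Z[[q]].$$
These are fixed power series, convergent for $|q|_v<1$. Put $\varphi(z)=z/(1-z)^2$. The point $P\ne0$ with parameter $u$, where $|q|_v<|u|_v\le1$, satisfies
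$$x(P)=\varphi(u)+\sum_{n\ge1}\big(\varphi(q^nu)+\varphi(q^n/u)-2\varphi(q^n)\big),\tag{3}$$
$$\lambda_v(P)=-\frac12B_2\Big(\frac{\log|u|_v}{\log|q|_v}\Big)\log|q|_v-\log\Big|(1-u)\prod_{n\ge1}(1-q^nu)(1-q^n/u)\Big|_v.\tag{4}$$
See [Si3, Theorems V.1.1, V.3.1, V.5.3, VI.3.4, VI.4.2].

At these places define
$$\ell_v=-\log|q|_v,\qquad t_v(P)=\frac{\log|u|_v}{\log|q|_v}\bmod\mathbb Z .$$
At all other places put $\ell_v=0$ and $t_v=0$. In every case $t_v:E(\overline{K_v})\to\mathbb R/\mathbb Z$ is a homomorphism.

**Lemma 4.** *There is an absolute constant $\kappa\ge1$ such that the following hold, with $\kappa_v=\kappa$ for infinite $v$ and $\kappa_v=0$ for finite $v$.*

*(a) $\big|\log^+|j|_v-\ell_v\big|\le\kappa_v$.*

*(b) $\lambda_v(P)\ge\frac12\ell_vB_2(t_v(P))-\kappa_v$ for $P\ne0$.*

*(c) If $\ell_v\|2t_v(P)\|>\kappa_v$, then $\xi(P)\ne0$ and $\big|\log|\xi(P)|_v+\ell_v\|t_v(P)\|\big|\le\kappa_v$.*

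*Proof.* If $v$ is finite and $|j|_v\le1$, then (a) and (b) are clear and (c) is vacuous. So we work on the Tate curve. Each assertion remains true when $\kappa$ is increased.

(a) We have $\log^+|j|_v-\ell_v=\log\max\{|q|_v,|qj|_v\}$. This is $0$ for finite $v$. For infinite $v$ it is a continuous function on the closed disc $|q|\le e^{-\pi\sqrt3}$, hence bounded.

(b) The absolute value in the last term of (4) is at most $1$ for finite $v$. For infinite $v$ it is at most $\prod_{n\ge0}(1+e^{-\pi\sqrt3\,n})^2$.

(c) Put $\theta=\|t_v(P)\|$. Since $\xi(-P)=\xi(P)$, we may assume that $|u|_v=e^{-\ell_v\theta}$. Put $w=q/u^2$, so that $|w|_v=e^{-\ell_v(1-2\theta)}$. As $\|2t_v(P)\|=\min\{2\theta,1-2\theta\}$, the hypothesis says that
$$|u|_v^2<e^{-\kappa_v}\quad\text{and}\quad|w|_v<e^{-\kappa_v}.$$
We have $\xi=\rho x+(\rho-1)/12$, where $\rho=-c_4/c_6\in1+12q\mathbb Z[[q]]$. Substituting $q=u^2w$ here and in (3) gives
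$$\xi(P)=u\,G(u,w),\qquad G\in\mathbb Z[[u,w]],\quad G(0,0)=1.$$
The series $G$ is fixed, and it converges near the origin of $\mathbb C^2$. For finite $v$ we get $|G(u,w)|_v=1$. For infinite $v$ we get $\frac12\le|G(u,w)|_v\le2$ if $\kappa$ is large enough. ∎

Now let $f,d,P$ be as in Theorem 3, with $f$ and $P$ defined over $K$. Put
$$F=\{a\in\mathbb Z^g:0<\max|a_i|\le d\},\qquad\delta_v=\gamma_v(f)+2(g+1)d\kappa_v .$$

**Lemma 5.** *For every place $v$ there is $a\in F$ with $\ell_v\|t_v(a\cdot P)\|\le\delta_v$.*

*Proof.* Write $t_i=t_v(P_i)$. If $\ell_v\|2t_i\|\le\kappa_v$ for some $i$, take $a$ to be twice the $i$-th basis vector.

Otherwise Lemma 4(c) applies to every $P_i$. Moreover $\ell_v>2\kappa_v$, so Lemma 4(a) gives $|j|_v>1$ and $\big|\log|j|_v-\ell_v\big|\le\kappa_v$.

Each monomial of $f$ thus contributes a non-zero term to (1). There are at most $(d+1)^{g+1}$ terms, and their sum is zero. So the two largest have equal absolute value if $v$ is finite, and have ratio at most $(d+1)^{g+1}\le e^{(g+1)d\kappa}$ in absolute value if $v$ is infinite. Let $(m_0,\dots,m_g)\ne0$ be the difference of their exponent vectors. Then $|m_i|\le d$ and
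$$\Big|m_0\log|j|_v+\sum_{i=1}^gm_i\log|\xi(P_i)|_v\Big|\le\gamma_v(f)+(g+1)d\kappa_v.$$
Inserting the estimates for $j$ and $\xi(P_i)$ gives
$$\ell_v\Big|m_0-\sum_{i=1}^gm_i\|t_i\|\Big|\le\delta_v .$$
Choose signs with $\|t_i\|\equiv\pm t_i\pmod{\mathbb Z}$, and put $a_i=\pm m_i$ accordingly. Since $m_0\in\mathbb Z$, we get $\ell_v\|t_v(a\cdot P)\|\le\delta_v$. If $a\ne0$ we are done. If $a=0$, then $m_0\ne0$, so $\ell_v\le\delta_v$ and every element of $F$ works. ∎

## 3. Proof of Theorem 3

Define
$$\Phi(t)=\sum_{n=1}^{N-1}(N-n)B_2(nt).$$
By (2),
$$\frac N6+2\Phi(t)=\sum_{r,s=1}^NB_2((r-s)t)=\sum_{m\ne0}\frac1{2\pi^2m^2}\Big|\sum_{r=1}^Ne^{2\pi imrt}\Big|^2\ge0 .$$
Also $B_2(nt)\ge\frac16-n\|t\|$ and $\sum_n(N-n)n\le N^3/6$. So for all $t$ we have the two bounds
$$\Phi(t)\ge-\frac N{12},\qquad\Phi(t)\ge-\frac N{12}+\frac{N^2}{12}-\frac{N^3}6\|t\|.$$

Choose a number field $K$ over which $E$, $P$ and $f$ are defined, and fix a place $v$. Use the second bound for the vector $a$ given by Lemma 5, and the first for all other elements of $F$. Since $\#F<N/2$,
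$$\ell_v\sum_{a\in F}\Phi(t_v(a\cdot P))\ge\frac{N^2}{24}\ell_v-\frac{N^3}6\delta_v .$$

We may assume that $na\cdot P\ne0$ for all $a\in F$ and $1\le n<N$, since otherwise the first alternative of the theorem holds. Apply Lemma 4(b) to these points with weights $N-n$. The total weight is at most $N^3/4$, and $\kappa_v\le\delta_v$, so
$$\sum_{a\in F}\sum_{n=1}^{N-1}(N-n)\lambda_v(na\cdot P)\ge\frac{N^2}{48}\ell_v-\frac{N^3}3\delta_v .$$

Multiply by $n_v$ and sum over $v$. The left side becomes
$$\sum_{n=1}^{N-1}(N-n)n^2\sum_{a\in F}\hat h(a\cdot P)=\frac{N^2(N^2-1)}{12}\sum_{a\in F}\sum_{i=1}^ga_i^2\,\hat h(P_i)\le\frac{d^2N^5}{24}\hat h(P).$$
The cross terms of the quadratic form $\hat h$ cancel here, because $F$ is stable under changing the sign of any coordinate. Therefore
$$\sum_vn_v\ell_v\le2d^2N^3\hat h(P)+16N\delta,\qquad\text{where }\ \delta=\sum_vn_v\delta_v=\gamma(f)+2(g+1)d\kappa .$$
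By Lemma 4(a), $h(j)\le\sum_vn_v\ell_v+\kappa$. As $\kappa\le N\delta$, the theorem follows. ∎

## 4. Proof of Theorem 1

If $\mathcal A$ is not isotrivial, then $j:S\to\mathbb A^1$ is non-constant. Indeed, after a connected finite étale base change, $\mathcal E$ is pulled back from the fine moduli curve $Y(3)$. That curve is finite over the $j$-line, so if $j$ is constant then so is the classifying map. We also write $j$ for $j\circ\pi$.

**Lemma 6.** *Assume that $\mathcal A$ is not isotrivial. Let $X\subset\mathcal A$ be an irreducible closed subvariety over $\overline{\mathbb Q}$ that dominates $S$ and is not a torsion subvariety. After permuting the factors of $\mathcal A$, there are $k\in\{1,\dots,g\}$, a non-zero $f\in\overline{\mathbb Q}[Y_0,\dots,Y_k]$ and a dense open $U\subset X$ such that:*

*(a) on $U$ we have $j\ne0,1728$ and $P_1,\dots,P_k\ne0$, and $f(j,\xi(P_1),\dots,\xi(P_k))=0$;*

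*(b) for each non-zero $b\in\mathbb Z^k$, the equation $b_1P_1+\dots+b_kP_k=0$ defines a proper closed subset of $X$.*

*Proof.* Let $\Lambda$ be the group of $b\in\mathbb Z^g$ such that $b\cdot P=0$ on all of $X$, and let its rank be $g-k$. After a permutation, the first $k$ basis vectors form a basis of $(\mathbb Z^g/\Lambda)\otimes\mathbb Q$. This gives (b).

Let $H\supset X$ be the common kernel in $\mathcal A$ of the elements of $\Lambda$. By the elementary divisor theorem, an element of $\mathrm{GL}_g(\mathbb Z)$ carries $H$ to the fibered product of $k$ copies of $\mathcal E$ and of finite étale schemes $\mathcal E[n_1],\dots,\mathcal E[n_{g-k}]$. So $H$ is a flat subgroup scheme of pure dimension $k+1$. Since $X$ is not a component of $H$, we have $1\le\dim X\le k$.

The $k+1$ functions $j,\xi(P_1),\dots,\xi(P_k)$ are defined on a dense open subset of $X$, by (b) and because $j$ is non-constant on $X$. As $\dim X\le k$, they are algebraically dependent over $\overline{\mathbb Q}$. This gives (a). ∎

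**Proposition 7.** *Assume that $\mathcal A$ is not isotrivial. Every closed subvariety $X\subset\mathcal A$ over $\overline{\mathbb Q}$ contains a finite, possibly empty, union $W$ of torsion subvarieties such that, for some $c>0$,*
$$h(j(P))\le c\max\{1,\hat h(P)\}\qquad\text{for all }P\in(X\setminus W)(\overline{\mathbb Q}).$$

*Proof.* We use induction on $\dim X$, and may assume that $X$ is irreducible. If $X$ lies in a fiber, then $j$ is constant on $X$ and we take $W=\emptyset$. If $X$ is a torsion subvariety, we take $W=X$.

Otherwise apply Lemma 6, and then Theorem 3 to $(P_1,\dots,P_k)$. This gives the inequality on $U$ outside finitely many of the proper closed subsets in Lemma 6(b). The remaining points lie in a closed subvariety of smaller dimension over $\overline{\mathbb Q}$, to which the induction hypothesis applies. ∎

**Proof of Theorem 1(ii).** We have $X^\star\subset X\setminus W$. Since $j^*\mathcal O(1)$ is ample on $\overline S$, there is $m\ge1$ with $h_{\mathcal L}\le m\,h\circ j+O(1)$. Now apply Proposition 7. ∎

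**Proof of Theorem 1(i).** Call an irreducible component of some $\mathcal A[n]$ a *torsion curve*. It is defined over $\overline{\mathbb Q}$ and surjects onto $S$. Torsion points are dense in every algebraic subgroup of the generic fiber $\mathcal A_\eta$. Hence every torsion subvariety is the closure of the union of the torsion curves it contains.

Let $Y$ be the closure of the union of all torsion curves in $X$. Then $X\setminus X^\star\subset Y\subset X$. It suffices to show that $Y$ is a finite union of torsion subvarieties. For then $X^\star=X\setminus Y$, and the irreducible variety $X$ equals $Y$ exactly when it is a torsion subvariety.

*The non-isotrivial case.* The variety $Y$ is defined over $\overline{\mathbb Q}$, so Proposition 7 gives a set $W\subset Y$. A torsion curve in $Y$ that is not contained in $W$ would meet $W$ in a finite set. Since $\hat h$ vanishes on that curve, $h\circ j$ would be bounded on $S(\overline{\mathbb Q})$. This is impossible, as $j$ omits only finitely many values. Hence $Y=W$.

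*The isotrivial case.* Let $Z$ be an irreducible component of $Y$. Torsion curves are dense in $Z$, so torsion points are dense in its generic fiber $Z_\eta$ over $\mathbb C(S)$. By Raynaud's theorem, a geometric component of $Z_\eta$ has the form $T+B$, where $B$ is an abelian subvariety and $nT=0$ for some $n\ge1$.

Every geometric endomorphism of $\mathcal E_\eta$ is defined over $\mathbb C(S)$, because it is determined by the algebraic number by which it acts on the Lie algebra. So $B$, being the image of an endomorphism of $\mathcal E_\eta^g$, is defined over $\mathbb C(S)$. Thus $Z_\eta$ is an irreducible component of the algebraic subgroup $B+\mathcal A_\eta[n]$. The closure of this subgroup in $\mathcal A$ is a flat subgroup scheme having $Z$ as a component. ∎

## 5. Proof of Theorem 2

Since $j$ is non-constant, $\Sigma$ is an infinite subset of $S(\overline{\mathbb Q})$. So special points are dense in every torsion curve, and hence in every torsion subvariety. They are also dense in every component of an algebraic subgroup of $\mathcal A_s$ with $s\in\Sigma$.

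Conversely, suppose that special points are dense in $X$. They are algebraic, so $X$ is defined over $\overline{\mathbb Q}$. If $X$ lies in a fiber, Raynaud's theorem finishes the proof. We therefore assume that $X$ dominates $S$ and is not a torsion subvariety, and derive a contradiction.

### The fibers over $\Sigma$ have CM

This case includes the isogeny class of a curve $E_0$ with CM. Habegger combines Theorem 1 with Poonen's finiteness theorem for singular moduli of bounded height. We need only Lemma 5 at one complex place. As in André [An], we pass to the largest conjugate of the singular modulus.

For an imaginary quadratic order $\mathcal O$, put $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$ and $\widehat{\mathcal O}=\prod_p\mathcal O_p$. We use two classical facts [Sh, Theorems 5.4 and 5.7].

- The invariant of any elliptic curve with endomorphism ring $\mathcal O$ is conjugate over $\mathbb Q$ to $j(\mathbb C/\mathcal O)$.
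- Suppose that $j(\mathbb C/\mathcal O)\ne0,1728$. For each $\alpha\in\widehat{\mathcal O}^\times$, some automorphism of $\overline{\mathbb Q}$ fixes $j(\mathbb C/\mathcal O)$ and sends $\xi(Q)$ to $\xi(\alpha Q)$ for all torsion points $Q\ne0$ of $\mathbb C/\mathcal O$.

Take $k,f,U$ from Lemma 6. After replacing $f$ by the product of its conjugates, we may assume that it has rational coefficients. Let $F\subset\mathbb Z^k$ and the archimedean constant $\delta_\infty$ be as in Lemma 5. They depend only on $f$.

Only finitely many CM fibers have bounded discriminant. By density and Lemma 6(b), there is a sequence of curves $E$ with CM by orders $\mathcal O$, and of torsion points $P\in E^k$ satisfying (1), with the following properties: the discriminant $D$ of $\mathcal O$ tends to $-\infty$, and the order of $a\cdot P$ tends to infinity for every $a\in F$.

These properties are preserved by Galois conjugation. So we may assume that $E=\mathbb C/\mathcal O$, where $\mathcal O=\mathbb Z+\mathbb Z\tau$ with $\tau$ in the standard fundamental domain and $\operatorname{Im}\tau=\sqrt{|D|}/2$. At the place given by $\overline{\mathbb Q}\subset\mathbb C$, we then have $\ell=\pi\sqrt{|D|}$ and $t(x+y\tau)=y\bmod\mathbb Z$ for real $x,y$.

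For every $\alpha\in\widehat{\mathcal O}^\times$, the point $\alpha P$ also satisfies (1). Lemma 5 gives
$$\min_{a\in F}\|t(\alpha(a\cdot P))\|\le\frac{\delta_\infty}{\pi\sqrt{|D|}}\qquad\text{for all }\alpha\in\widehat{\mathcal O}^\times.\tag{5}$$
The right side tends to $0$. By the following lemma, the Haar probability of the set of $\alpha$ satisfying this inequality tends to $0$. This contradicts (5).

**Lemma 8.** *Let $Q$ run through a sequence of torsion points of curves $\mathbb C/\mathcal O$, where $\mathcal O$ may vary and the order of $Q$ tends to infinity. Then the distribution of $t(\alpha Q)$, for Haar-random $\alpha\in\widehat{\mathcal O}^\times$, converges to the uniform distribution on $\mathbb R/\mathbb Z$.*

*Proof.* Fix an integer $r\ne0$, and consider the additive character $\chi(\alpha)=e^{2\pi ir\,t(\alpha Q)}$ of $\widehat{\mathcal O}$. By Weyl's criterion, it suffices to show that its mean over $\widehat{\mathcal O}^\times$ tends to $0$.

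A point $R$ with $t(R)=t(\tau R)=0$ is zero. So the order $n$ of $\chi$ equals the order of $rQ$, and $n\to\infty$. The mean of $\chi$ is the product of its means over the groups $\mathcal O_p^\times$, each of modulus at most $1$.

If $p^2\mid n$, then $\chi$ is non-trivial on $p\mathcal O_p$. Since $\mathcal O_p^\times$ is a union of cosets of $p\mathcal O_p$, the factor at $p$ is $0$.

If $p$ divides $n$ exactly once, then $\chi|_{\mathcal O_p}$ is a non-trivial character of $\mathcal O/p\mathcal O$. This ring has $p^2$ elements, of which at most $2p-1$ are non-units. The character sum over the whole ring is $0$, so the factor at $p$ has modulus at most $(2p-1)/(p-1)^2$.

A large integer $n$ is either not squarefree or has a large prime factor. The lemma follows. ∎

### The fibers over $\Sigma$ are isogenous to a curve $E_0$ without CM

Here we follow Habegger's deduction. The set $W$ of Proposition 7 is a proper closed subset of $X$, and $h\circ j$ is bounded on the special points of $X\setminus W$. The stable Faltings height satisfies $h_F\le h(j)/12+O(1)$ [Si2, Proposition 2.1], so it is bounded on the corresponding curves $\mathcal E_s$.

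Each of these curves is a quotient $E_0/C$ with $C$ cyclic, of order $n$ say. Szpiro and Ullmo [SU, Théorème 1.1] give
$$h_F(E_0/C)\ge\frac12\log n-2\sum_{p\mid n}\frac{\log p}p-c(E_0).$$
The sum is $o(\log n)$, so $n$ is bounded. Hence the special points of $X\setminus W$ lie in finitely many fibers, which contradicts their density in $X$. This completes the proof of Theorem 2. ∎
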